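\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ER}{Erd\H{o}s-R\'enyi}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tmax}{t_{\max}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\title{Nonunique optimal graphons for every connected subgraph constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every connected graph $P$ with at least three vertices, we prove that the model with hard constraints on the densities of edges and of $P$ has a discontinuous phase transition above the \ER{} curve. A connected open set of constraints is cut in two by a set on which the entropy-optimal graphon is not unique. For triangles this contradicts the conjectured phase diagram, and we locate such a transition at $t=(35/8+o(1))e^3$ as $e\to0$. We also show that for every such $P$ and all small $p$ the upper tail variational problem for $G(n,p)$ has nonunique solutions, which answers a question of Chatterjee and Varadhan. Along the way we prove that the Boltzmann entropy is continuous above the \ER{} curve.
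\end{abstract}
\maketitle

\section{Introduction}

This paper has a main aim and an auxiliary one. The main aim concerns large dense graphs with prescribed densities $e$ of edges and $t$ of a graph $P$, where $t$ exceeds its \ER{} value. When $P$ is a 2star, Radin and Sadun \cite{RS1} proved that the structure of a typical such graph jumps across a line segment. When $P$ is a triangle, simulations led to the conjecture that there is no transition at all \cite{RRS,KRRS3}. We show that a jump occurs for every connected $P$ with at least three vertices.

The auxiliary aim is to prove two general facts that the argument needs: a multiplier rule with no regularity assumption, and the continuity of the Boltzmann entropy.

\subsection{Results about oversaturated graphs}

Throughout, $P$ is a connected graph with vertex set $V$, with $v\ge3$ vertices, $\ell$ edges, degrees $d_u$ and maximum degree $\Delta\ge2$. For a graphon $g$, let $e(g)$ and $\tau(g)$ be the homomorphism densities of edges and of $P$, and let
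\[
S(g)=\frac12\iint H(g),\qquad H(u)=-u\ln u-(1-u)\ln(1-u).
\]
A graphon is \emph{optimal} at $(e,t)$ if it maximizes $S$ subject to $e(g)=e$ and $\tau(g)=t$. Graphons at cut distance zero are identified. Let $\tmax(e)$ be the largest value of $\tau$ at edge density $e$, and call graphons attaining it \emph{extremal}. The \emph{oversaturated region} is
\[
\OO=\{(e,t): 0<e<1,\ e^\ell<t<\tmax(e)\}.
\]

Consider a nonconstant bipodal (two-block) graphon with a \emph{core} of size $h$ and a \emph{bulk} of size $m=1-h$. Let its values be $y$ inside the core, $z$ between core and bulk, and $w$ inside the bulk. We call it a \emph{hub} if
\[
w\le z\le y\qquad\text{and}\qquad z\ge\tfrac12 .
\]
An \emph{anti-clique} is a hub with $w=0$ and $z=y=1$.

\begin{theorem}\label{main1}
There is a connected open set $U\subset\OO$, the disjoint union of two nonempty open sets $U_1,U_2$ and a set $\Gamma$, such that
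\begin{itemize}
\item on $U_1$ every optimal graphon is a hub,
\item on $U_2$ no optimal graphon is a hub, and
\item at each point of $\Gamma$ there are at least two optimal graphons, one a hub and one not.
\end{itemize}
Along no path in $U$ from $U_1$ to $U_2$ can optimal graphons be chosen continuously in the cut metric.
\end{theorem}

Since $\Gamma$ disconnects $U$, it is uncountable. For triangles we can also say where a jump occurs and how large it is.

\begin{theorem}\label{main2}
Let $P$ be a triangle. For every sufficiently small $e$ there is a $t=(35/8+o(1))e^3$ such that two optimal graphons at $(e,t)$ have 2star densities $(17/8+o(1))e^2$ and $(1+o(1))e^2$.
\end{theorem}

Our third result concerns the upper tail for copies of $P$ in $G(n,p)$. By \cite{CV}, this is governed by the problem of minimizing
\begin{equation}\label{CV}
I_p(g)=-S(g)-\tfrac12\big(e(g)\ln p+(1-e(g))\ln(1-p)\big)\quad\text{subject to }\tau(g)\ge t.
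\end{equation}

\begin{theorem}\label{main3}
There is a $p_0(P)>0$ such that, for every $0<p<p_0$, there is a $t\in(p^\ell,1)$ for which problem (\ref{CV}) has at least two minimizers.
\end{theorem}

We do not identify the optimal graphons on $U_2$, and we do not prove that $\Gamma$ is a smooth curve. The separate conjecture that all optimal graphons in $\OO$ are bipodal when $P$ is a triangle is not decided here.

\subsection{Background and formalism}

We refer to \cite{Lov} for graphons. Their space is compact in the cut metric, subgraph densities are continuous, and $S$ is upper semicontinuous \cite{CV}. The maximum $B(e,t)$ of $S$ is the Boltzmann entropy, the growth rate of the number of graphs with densities near $(e,t)$. Where the optimal graphon is unique, it describes all but an exponentially small fraction of these graphs \cite{RS1}.

Kenyon, Radin, Ren and Sadun \cite{KRRS2} proved that, for all but finitely many $e$, the optimal graphon just above the \ER{} curve is unique and bipodal. For triangles the same holds just below the upper boundary \cite{RS2}. In the conjectured edge-triangle phase diagram \cite{RRS,KRRS3}, all of $\OO$ is a single phase, on which the optimal graphon is unique and analytic. That diagram is known to need correction below the \ER{} curve \cite{NRS}. Theorems \ref{main1} and \ref{main2} show that it fails above the curve too. As far as we know, nonuniqueness in $\OO$ had been proved only for the 2star \cite{KRRS1,RS1}.

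Chatterjee and Varadhan asked, among the open questions in \cite{CV}, whether (\ref{CV}) has a unique solution when $P$ is a triangle. For regular $P$, Lubetzky and Zhao \cite{LZ1} determined when the solution is constant, and Lim, Im, Kim, Nam and Yang \cite{LIKNY} proved that it is bipodal in part of the remaining region.

A competition between hubs and cliques is well known in the limit $p\to0$ with $t/p^\ell$ fixed \cite{LZ2,BGLZ,HMS}. Theorem \ref{main2} combines the estimates of \cite{LZ2} with Theorem \ref{thm:cont} below. That route is closed for irregular $P$, since in this limit the hub always wins \cite{BGLZ}. Nor can one simply compare a clique with an anti-clique at the upper boundary, since for some $P$ neither is extremal \cite{DS}.

We instead adapt the argument of Radin and Sadun \cite[Section 3]{RS1}. They observe that the podes of an optimal graphon are roots of a self-consistency equation. When the Lagrange multipliers diverge this equation becomes nearly a step function, so intermediate podes can be excluded and each remaining root is isolated. We apply this to whole columns rather than to degrees, and only at optimal hubs. It shows that, when the entropy is small, being a hub is both an open and a closed condition on optimal graphons. Connectedness then forces a jump, and we never need to know what the competing graphon is.

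\subsection{Foundational results}

A \emph{column} is a measurable function $a:[0,1]\to[0,1]$, for instance $g_x=g(x,\cdot)$. Given $g$, the density of copies of $P$ through a new vertex with column $a$ is
\[
T(a)=\sum_{u\in V}\int\prod_{i\sim u}a(x_i)\prod_{ij\in E(P-u)}g(x_i,x_j)\prod_{i\ne u}dx_i .
\]
A nonzero triple $(\theta,\alpha,\beta)$ with $\theta,\beta\ge0$ is a set of \emph{multipliers} for $g$ if almost every $g_x$ maximizes, over all columns, the \emph{worth}
\[
\Phi(a)=\theta\int H(a)-\alpha\int a+\beta T(a).
\]
Worth was introduced in \cite{RS2}, where the first part of the next theorem is proved for nonsingular optimizers of the edge-triangle model.

\begin{theorem}\label{thm:mult}
Let $\tau(g)>0$, and consider only graphons $g'$ with $e(g')=e(g)$.
\begin{enumerate}
\item If no $g'$ has both $S(g')>S(g)$ and $\tau(g')>\tau(g)$, then $g$ has multipliers.
\item If, for some $\sigma<S(g)$, no $g'$ has both $S(g')\ge\sigma$ and $\tau(g')>\tau(g)$, then $g$ has multipliers with $\theta=0$.
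\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:cont}
The function $B$ is continuous on $\{0<e<1,\ e^\ell\le t<\tmax(e)\}$.
\end{theorem}

In particular, within this set, cut limits of optimal graphons are optimal and their entropies converge.

Section \ref{sec:self} sets up the self-consistency equation. Section \ref{sec:hub} studies optimal hubs of small entropy, and Section \ref{sec:ER} shows that hubs are optimal near the \ER{} curve. Theorems \ref{main1}--\ref{main3} are proved in Section \ref{sec:trans}, and Theorems \ref{thm:mult} and \ref{thm:cont} in the Appendix.

\section{The self-consistency equation}\label{sec:self}

Mixing a graphon with the constants $0$ and $1$ shows that $\tmax$ is continuous and strictly increasing. A clique gives $\tmax(e)\ge e^{v/2}>e^\ell$. Mixing a graphon with the constant of the same edge density does not decrease $S$. Hence, for $t\ge e^\ell$,
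\begin{equation}\label{mix}
e(g')=e,\ \tau(g')\ge t\quad\Longrightarrow\quad S(g')\le B(e,t).
\end{equation}
So optimal graphons in $\OO$ have multipliers. Mixing an extremal graphon with a constant also shows that $B>0$ on $\OO$.

The functional derivatives $T'(a)(x)$ and $T''(a)(x,x')$ are bounded and nonnegative, and $T'(g_x)(x')$ is twice the functional derivative of $\tau$ at $(x,x')$. When $\theta>0$ we normalize $\theta=1$. Since $H$ has infinite slope at $0$ and $1$, every maximizer of $\Phi$ then satisfies
\begin{equation}\label{self}
L(a)=-\alpha+\beta T'(a),\qquad L(u):=\ln\frac{u}{1-u},
\end{equation}
and is bounded away from $0$ and $1$. A maximizer is \emph{nondegenerate} if the linearized equation $f=\beta a(1-a)T''(a)f$ has no nonzero solution. If $g$ is a step graphon, solutions of either equation are constant on its podes.

For columns $a,a'$, put $f=(a-a')_+$ and $f'=(a'-a)_+$. Then
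\[
\Phi(a\vee a')+\Phi(a\wedge a')-\Phi(a)-\Phi(a')
=\beta\int_0^1\!\!\int_0^1\langle f,T''(a\wedge a'+rf+r'f')f'\rangle\,dr\,dr'.
\]
So \emph{any two maximizers are pointwise comparable} whenever $\beta T''>0$ in this integral. This holds if $\theta>0$ and $g$ is nonconstant, since then $\beta>0$, both $g$ and the maximizers are positive, and $\Delta\ge2$. A graphon with comparable columns is equivalent, after sorting by degree, to a \emph{monotone} one, nondecreasing in each variable.

\begin{lemma}\label{lem:limit}
\begin{enumerate}
\item If $g_n\to g$ in $L^1$, any limit of multipliers of the $g_n$, scaled to unit length, is a set of multipliers for $g$.
\item A monotone graphon having multipliers with $\theta=0$ takes only the values $0$ and $1$, almost everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
The multiplier condition says that $2\theta S(g)-\alpha e(g)+\beta v\tau(g)=\sup\Phi$. Both sides pass to the limit, since $\Phi_n\to\Phi$ uniformly. This proves (1).

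Part (2) is clear if $\beta=0$, so take $\beta=1$. Suppose that $F=\{0<g<1\}$ has positive measure, and let $F_x$ be its sections. For almost every $x$, maximality gives $T'(g_x)=\alpha$ on $F_x$ and $T''(g_x)=0$ on $F_x\times F_x$, almost everywhere.

If $P$ is not complete, some vertex $u$ has two nonadjacent neighbors. Place $u$ at $x$, these neighbors at $x_1,x_2\in F_x$, and all other vertices above $\max(x,x_1,x_2)$. By monotonicity every edge has positive weight, so $T''(g_x)(x_1,x_2)>0$. This is a contradiction.

If $P$ is complete, take a generic $(x,x')\in F$ with $x\ge x'$. Then
\[
\alpha=T'(g_x)(x')=v(v-1)\int\prod_{i=1}^{v-2}g(x,x_i)g(x',x_i)\prod_{i<j}g(x_i,x_j),
\]
and this is positive by monotonicity. Where the integrand is positive, the condition on $T''$ forces every $g(x,x_i)$ to be $1$. As $g_x\ge g_{x'}$, deleting the factors $g(x,x_i)$ therefore does not change the integral. Hence $T'(g_{x'})\le\alpha$ everywhere. Since $T$ is homogeneous of degree $v-1\ge2$, we get $(v-1)T(g_{x'})\le\alpha\int g_{x'}$. So $\Phi(g_{x'})<0=\Phi(0)$, again a contradiction.
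\end{proof}

Thus an optimal hub in $\OO$ has $\theta>0$ and values in $(0,1)$. We call it \emph{stable} if every optimal graphon sufficiently close to it in the cut metric is a hub.

\begin{lemma}\label{lem:persist}
Let $g$ be an optimal hub in $\OO$ or a constant in $(0,1)$. Suppose that, for every set of multipliers of $g$, the worth has at most two maximizers and they are nondegenerate. Let $g_n\to g$ in the cut metric, with $g_n$ optimal at points of $\OO$. Then, along a subsequence and after relabeling, $g_n$ is bipodal, and its two columns are comparable and converge in $L^2$ to two distinct maximizers. In particular, such a hub is stable if $z>\frac12$.
\end{lemma}

\begin{proof}
Relabel so that $g_n\to g$ in cut norm. By Theorem \ref{thm:cont}, $S(g_n)\to S(g)$. Since $H''\le-4$,
\[
2\|g_n-g\|_2^2\le 2S(g)-2S(g_n)-\iint L(g)(g_n-g)\to0 .
\]
By Lemma \ref{lem:limit}, we may assume that $g_n$ has multipliers $(1,\alpha_n,\beta_n)$ converging to multipliers $(1,\alpha,\beta)$ of $g$.

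If $a_n$ maximizes $\Phi_n$, then $\Phi(a_n)\to\max\Phi$. Replacing $a_n$ by its average $\bar a_n$ on the podes of $g$ raises $\Phi$ by at least $2\|a_n-\bar a_n\|_2^2$. So $a_n$ approaches the set of maximizers of $\Phi$ in $L^2$.

Suppose that distinct maximizers $a_n,a_n'$ tend to the same $a$. Subtracting their equations (\ref{self}) shows that $a_n-a_n'$ is fixed by an integral operator whose kernel tends in $L^2$ to that of $\beta a(1-a)T''(a)$. Then $1$ is in the spectrum of this compact operator, contrary to nondegeneracy.

Hence $g_n$ has at most two distinct columns. Being nonconstant it has exactly two, and they are comparable. If $g$ is a hub, the parameters of $g_n$ converge to those of $g$, which gives the last assertion.
\end{proof}

\section{Optimal hubs when the entropy is small}\label{sec:hub}

Consider a sequence of optimal hubs at points $(e,t)\in\OO$, with multipliers $(1,\alpha,\beta)$, in one of two regimes:
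\[
\text{(I)}\quad e\to0,\qquad\qquad\text{(II)}\quad e\to\bar e\in(0,1),\quad t\to\tmax(\bar e).
\]
We suppress the index, and pass to subsequences so that all quantities considered have limits, possibly infinite. Bars denote limits. The letter $\kappa$ denotes a positive constant, which may depend on the subsequence and change from line to line. In regime (I) we have $w\le e$ and $h\le2e$.

For $K\subset V$, let $\ell_j(K)$ be the number of edges of $P$ with exactly $j$ ends in $K$. The copies of $P$ that send exactly $K$ to the core have density
\[
\omega(K)=h^{|K|}m^{v-|K|}w^{\ell_0(K)}z^{\ell_1(K)}y^{\ell_2(K)} .
\]
We regard $K$ as random, with $\PP(K)=\omega(K)/t$, and put $s=\EE|K|$. A set $K$ is \emph{dominant} if $\PP(K)$ has a positive limit. Let $N(K)$ be the set of vertices outside $K$ with a neighbor in $K$.

\subsection{Two consequences of optimality}

We will have to exclude a new pode of vertices detached from the core. The next two lemmas say that copies of $P$ use the bulk too heavily for this to pay. Let $i_k$ be the number of independent $k$-sets of $P$, and put $Z(q)=\sum_k i_kq^k$ and $\mu(q)=qZ'(q)/Z(q)$.

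\begin{lemma}\label{lem:top}
In regime (II) the hubs converge to an anti-clique, and with $q=\bar m/\bar h$ we have $\mu(q)(2+1/q)>v$. There is an $e_1\in(0,1)$ such that regime (II) cannot occur with $\bar e=e_1$.
\end{lemma}

\begin{proof}
The limit is extremal, so it is a hub, and by Lemma \ref{lem:limit} it has multipliers. If $\theta>0$, its values lie in $(0,1)$, and by (\ref{self}) the functional derivative of $\tau$ is nonconstant. Then $\tau$ could be raised at fixed edge density. So $\theta=0$, and the limit is an anti-clique. Its densities are $\bar e=\bar h^2(1+2q)$ and $\bar t=\bar h^vZ(q)$. Comparison with the clique gives
\begin{equation}\label{Zbig}
Z(q)\ge(1+2q)^{v/2}.
\end{equation}

For $i_k>0$ put $r_k=(k+1)i_{k+1}/i_k$. The Moon--Moser inequality \cite{MM}, applied to the complement of $P$, states that
\[
kr_{k-1}\le(k-1)r_k+v .
\]
(For $k=0,1$ this is trivial, reading the left side as $0$ when $k=0$.) Let $k$ have law $i_kq^k/Z(q)$, with mean $\mu$ and variance $q\mu'$, and put $\rho=qr_k$. For every function $f$ we have $\EE[kf(k-1)]=\EE[\rho f(k)]$. So $\EE(k-\rho)=0$ and $\EE[k(k-\rho)]=\mu$, and Moon--Moser gives $\EE\rho^2\le\EE[k\rho]-\mu+vq$. Therefore
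\[
\EE(k-\rho)^2=\mu+\EE\rho^2-\EE[k\rho]\le vq .
\]
By Cauchy--Schwarz, $\mu^2\le vq^2\mu'$. This says that $j(q)=v/\mu(q)-1/q$ is nonincreasing on $(0,\infty)$. Expanding at $0$ gives $j(0^+)=1+2\ell/v>2$.

If $j(q)\ge2$, then $(\ln Z)'(r)\le v/(1+2r)$ on $(0,q]$, strictly near $0$. This contradicts (\ref{Zbig}). So $j(q)<2$, which is the stated inequality. It fails for small $q$, that is, for $\bar e$ near $1$.
\end{proof}

\begin{lemma}\label{lem:hall}
In regime (I), $t\ge\kappa h^{v/2}$ and $\EE|N(K)|\ge(1+\kappa)s$.
\end{lemma}

\begin{proof}
Fix $\epsilon\in(0,1)$ with $(1-\epsilon)^v>1-2^{-v}$. We build a competitor $g'$ from two disjoint sets, a core of size $h'$ and a clique of size $c$, with
\[
2h'+c^2=2(1-\epsilon)hz .
\]
Let $g'=1$ on all pairs meeting the core and on all pairs inside the clique. Elsewhere let $g'=w'$, chosen so that $e(g')=e$. Since $e=w+2hz+O(he)$, we have $w'=w+2\epsilon hz+O(he)$ and $w<w'\le e$. Then
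\[
2S(g')-2S(g)\ge(w'-w)H'(e)-O(h)>0,
\]
because $H'(e)\to\infty$. By (\ref{mix}), $\tau(g')<t$. Taking $h'=0$ gives $t\ge c^v\ge\kappa h^{v/2}$.

Suppose first that $s\to0$. Then $\PP(\emptyset)\to1$, and a single vertex of degree $\Delta$ has probability of order $hw^{-\Delta}$, which thus tends to $0$. In general $\PP(K)=O(\prod_{u\in K}hw^{-d_u})$, so all other nonempty sets are negligible in comparison. Hence $\EE|N(K)|/s\to\Delta\ge2$.

Now suppose that some nonempty set is dominant. We claim that every dominant $K$ can be matched into $N(K)$. Otherwise, by Hall's theorem, some $K_1\subset K$ has a set $N_1$ of neighbors outside $K$ with $|N_1|<|K_1|$. Take $2h'=c^2$, and send $K\setminus K_1$ to the core of $g'$ and $K_1\cup N_1$ to its clique. Every edge meeting $K$ gets weight $1$, so $\tau(g')\ge\kappa h^{-1/2}\omega(K)>t$. This contradiction proves the claim.

It remains to exclude that $|N(K)|=|K|$ for all dominant $K$. Assume this, take $h'=0$, and let $\omega'(C)$ be the density of copies of $P$ in $g'$ that send exactly $C$ to the clique. For dominant $K$ put $C=K\cup N(K)$. If $N(K)$ spans $k$ edges, then, as $\ell_1(K)\ge|K|$,
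\begin{equation}\label{gain}
\omega'(C)\ge(1-o(1))\,(2-2\epsilon)^{|C|/2}\,w^{-k}\,\omega(K).
\end{equation}
So $k=0$. Fix a nonempty $C$ that arises in this way, and a perfect matching $M$ of $C$. Each dominant $K$ giving this $C$ contains exactly one end of each edge of $M$.

Not all of these $2^{|C|/2}$ choices occur. Indeed, since $P$ is connected and $v\ge3$, some edge outside $M$ meets $C$. If it lies inside $C$, then $K$ cannot omit both of its ends. If it leaves $C$, then $K$ cannot contain its end in $C$.

By (\ref{gain}) and the choice of $\epsilon$, $\omega'(C)$ is therefore at least $1+\kappa$ times the total weight of the dominant sets giving $C$. Also $\omega'(\emptyset)\ge(1-o(1))\omega(\emptyset)$. Summing over $C$ gives $\tau(g')>t$, a contradiction.
\end{proof}

\subsection{Stability}

\begin{theorem}\label{thm:stable}
In either regime, all but finitely many hubs of the sequence are stable.
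\end{theorem}

\begin{proof}
By Lemma \ref{lem:persist} it suffices to show that, along a subsequence, $z>\frac12$, the two columns of the hub are the only maximizers of the worth, and both are nondegenerate.

Write $(\zeta,\eta)$ for the column equal to $\zeta$ on the bulk and $\eta$ on the core. The columns of the hub are $(w,z)$ and $(z,y)$. Put $R=\beta T$ and $\lambda=\beta t$. Let $d_0(u)$ and $d_1(u)$ count the neighbors of $u$ outside and inside $K$. Then
\begin{equation}\label{R}
R(\zeta,\eta)=\frac\lambda m\,\EE\sum_{u\notin K}\Big(\frac\zeta w\Big)^{d_0(u)}\Big(\frac\eta z\Big)^{d_1(u)}
=\frac\lambda h\,\EE\sum_{u\in K}\Big(\frac\zeta z\Big)^{d_0(u)}\Big(\frac\eta y\Big)^{d_1(u)} .
\end{equation}
This is a polynomial of degree $\Delta$ with nonnegative coefficients and no constant term. The worth is $\Phi=m(H(\zeta)-\alpha\zeta)+h(H(\eta)-\alpha\eta)+R$, and (\ref{self}) reads
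\begin{equation}\label{self2}
L(\zeta)+\alpha=R_\zeta/m,\qquad L(\eta)+\alpha=R_\eta/h .
\end{equation}
In both regimes $w\to0$ and $\bar m>0$, and $\alpha\ge-L(w)\to\infty$.

Call a sequence of maximizers \emph{attached} if $R_\eta(\zeta,\eta)\ge(1+\kappa)\alpha h$ for some $\kappa$. The proof has five steps:
\begin{enumerate}
\item Bounding the coefficients of $R$.
\item Showing that $(w,z)$ is attached.
\item Showing that maximizers above $(w,z)$ have $\zeta$ near $0$ or $1$.
\item Showing that maximizers below $(w,z)$ are attached.
\item Showing that there is only one attached maximizer of each kind.
\end{enumerate}

\medskip
\noindent{\bf Step 1:} The two columns have equal worth, so
\begin{equation}\label{equal}
\begin{split}
R(z,y)-R(w,z)={}&\alpha\big(m(z-w)+h(y-z)\big)\\
&+m\big(H(w)-H(z)\big)+h\big(H(z)-H(y)\big).
\end{split}
\end{equation}
This is $O(\alpha)$. Since $w\le z/2$ and $\frac12\le z\le y$, comparing monomials gives
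\[
R_\zeta(z,y)=O\big(R(z,y)-R(w,y)\big)=O(\alpha).
\]
So $L(z)=O(\alpha)$, and by (\ref{self2}),
\begin{equation}\label{Rlow}
R(w,z)\le wR_\zeta(w,z)+zR_\eta(w,z)=O\big(\alpha(w+h)\big).
\end{equation}
Hence $R(z,y)=O(\alpha)$, and all coefficients of $R$ are $O(\alpha)$. Let $\bar R=\lim R/\alpha$. Then $\Phi/\alpha$ converges uniformly to $\bar\Phi=\bar R-\bar m\zeta-\bar h\eta$.

\medskip
\noindent{\bf Step 2:} In regime (I), equation (\ref{R}), Lemma \ref{lem:hall} and (\ref{equal}) give
\[
mz(L(z)+\alpha)=\frac\lambda h\,\EE\ell_1(K)\ge(1+\kappa)\frac{\lambda s}h=(1+\kappa)R(z,y)\ge(1+\kappa-o(1))\alpha z .
\]
In regime (II), $v-s\to\mu=\mu(q)$. With $\bar\lambda=\lim\lambda/\alpha$, we have $\bar R(0,1)=\bar\lambda\mu/\bar m$ and $\bar R(1,1)=\bar\lambda(v-\mu)/\bar h$. By (\ref{equal}) these differ by $\bar m$, so $\bar\lambda>0$. Lemma \ref{lem:top} then gives
\begin{equation}\label{positive}
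\bar\Phi(0,1)=\bar R(0,1)-\bar h=\frac{\bar\lambda}{\bar m}\big(\mu(2+1/q)-v\big)>0 .
\end{equation}
Hence $\bar R_\eta(0,1)\ge\bar R(0,1)>\bar h$.

In both regimes we conclude that $L(z)\ge\kappa\alpha$. So $(w,z)$ is attached, and $1-y\le1-z\le\exp(-\kappa\alpha)$.

\medskip
\noindent{\bf Step 3:} The polynomial $\bar\Phi(\cdot,1)$ is convex and has equal values at $0$ and $1$. By Step 2 its derivative at $1$ is positive. So it is strictly convex, and its derivative at $0$ is negative. By (\ref{self2}) and the monotonicity of $R_\zeta$, any maximizers with $\zeta\to0$ satisfy
\begin{equation}\label{tiny}
\zeta\le\exp(-\kappa\alpha).
\end{equation}
In particular this bound holds for $w$.

Maximizers with $(\zeta,\eta)\ge(w,z)$ are attached, by the monotonicity of $R_\eta$, and have $\eta\to1$. By strict convexity $\zeta\to0$ or $\zeta\to1$. In the second case $R_\zeta\ge(1+\kappa)\alpha m$.

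\medskip
\noindent{\bf Step 4:} Since maximizers are comparable, the remaining ones have $(\zeta,\eta)\le(w,z)$. In regime (II), $\bar\Phi(0,\cdot)$ is convex and vanishes at $0$. So (\ref{positive}) forces $\eta\to1$, and these maximizers are attached because $\bar R_\eta(0,1)>\bar h$.

In regime (I), put
\[
X=\zeta/w,\qquad Y=\eta/z,\qquad Q=\EE\sum_{u\in N(K)}X^{d_0(u)} .
\]
As $\alpha w\to0$, we have $\Phi_{\zeta\zeta}\le-1/(2w)$ for $\zeta\le w$. Thus $\Phi(w,z)-\Phi(\zeta,z)\ge w(1-X)^2/4$. Bounding $\Phi(\zeta,z)-\Phi(\zeta,\eta)$ from below by means of (\ref{R}), we obtain
\begin{equation}\label{key}
0\ge\tfrac14w(1-X)^2+(1-Y)(\lambda Q-\alpha hz)-hH(\eta).
\end{equation}
Also, by (\ref{equal}), (\ref{Rlow}) and the exponential bounds of Steps 2 and 3,
\begin{equation}\label{ls}
\lambda s=hR(z,y)=\alpha hz+h\,O\big(\alpha h+\exp(-\kappa\alpha)\big)=(1+o(1))\alpha h .
\end{equation}
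If $\lim Q/s>1$, then (\ref{key}) gives $1-Y=O(1/\alpha)$. So $R_\eta\ge\lambda QY^\Delta\ge(1+\kappa)\alpha h$, as required.

We now assume that $\lim Q/s\le1$ and derive a contradiction. By Lemma \ref{lem:hall}, $\lim X<1$. Since
\[
|\ln X|\le L(w)-L(\zeta)\le L(w)+\alpha=R_\zeta(w,z)/m=O(\lambda/w),
\]
we get $w=O(\lambda)$. If $s\to0$, then $s\ge\kappa hw^{-\Delta}$, and (\ref{ls}) would give $\lambda=O(\alpha w^2)=o(w)$. So $s\ge\kappa$, $\lambda$ is of order $\alpha h$, and $w=O(\alpha h)$.

Let $N_0(K)$ be the set of $u\in N(K)$ with $d_0(u)=0$. Then $\EE|N_0(K)|\le Q\le s+o(1)$. By Lemma \ref{lem:hall}, there are a dominant set $K_*$ and a vertex $u_*\in N(K_*)\setminus N_0(K_*)$. This vertex has neighbors both inside and outside $K_*$. Add its outside neighbors to $K_*$ one at a time, obtaining a set $K_{**}$ with $u_*\in N_0(K_{**})$. Each addition multiplies $\omega$ by at least $hz/w$. In particular $h=O(w)$, so $h$ is exponentially small in $\alpha$.

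Every $K$ satisfies $v\le|K|+|N_0(K)|+2\ell_0(K)$. So if $|N_0(K)|<|K|$, then $|K|+\ell_0(K)\ge(v+1)/2$. For such $K$, the bounds $w=O(\alpha h)$ and $t\ge\kappa h^{v/2}$ give
\[
\PP(K)=O(\alpha^\ell\sqrt h)=o(1/\alpha).
\]
Hence $Q\ge\EE|N_0(K)|\ge s-o(1/\alpha)$, and by (\ref{ls}), $\lambda Q-\alpha hz\ge-o(h)$.

Now (\ref{key}) yields $hH(\eta)\ge\kappa w$. So $h$ and $w$ have the same order, and $\eta$ stays away from $0$ and $1$. It follows that $K_{**}$ is dominant. As $u_*$ has degree at least $2$, its term in (\ref{R}) gives $R_{\eta\eta}(\zeta,\eta)\ge\kappa\alpha h$. But at a maximizer $R_{\eta\eta}\le h/(\eta(1-\eta))=O(h)$. This is the contradiction.

\medskip
\noindent{\bf Step 5:} Take two sequences of maximizers $(\zeta,\eta)$ and $(\zeta',\eta')$, with $\zeta,\zeta'$ both tending to $0$ or both tending to $1$. Put $\delta_1=|\ln(\zeta/\zeta')|$ and $\delta_2=|\ln(\eta/\eta')|$.

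By (\ref{self2}), $\ln\eta=-\ln(1+\exp(\alpha-\rho))$ with $\rho=R_\eta/h$. On the range $\rho\ge(1+\kappa)\alpha$, the derivative of this expression with respect to $\ln\rho$ is at most $\rho\exp(\alpha-\rho)=o(1/\alpha)$. Since $R$ has nonnegative coefficients, the two values of $\ln\rho$ differ by at most $\Delta(\delta_1+\delta_2)$. So
\[
\delta_2\le o(1/\alpha)(\delta_1+\delta_2).
\]
If $\zeta,\zeta'\to1$, Step 3 gives the same bound for $\delta_1$. If $\zeta,\zeta'\to0$, then Step 1 and (\ref{tiny}) give
\[
\delta_1\le|L(\zeta)-L(\zeta')|\le O(\alpha)\big(|\zeta-\zeta'|+|\eta-\eta'|\big)\le o(1)\delta_1+O(\alpha)\delta_2 .
\]
In both cases $\delta_1=\delta_2=0$ eventually. So $(w,z)$ and $(z,y)$ are the only maximizers. A solution $(\dot\zeta,\dot\eta)$ of the linearized equations obeys the same inequalities, with $\delta_1=|\dot\zeta|/\zeta$ and $\delta_2=|\dot\eta|/\eta$. So both maximizers are nondegenerate.
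\end{proof}

\section{Near the \ER{} curve}\label{sec:ER}

The following is a variant of the main theorem of \cite{KRRS2}. The form we need has a short proof.

\begin{lemma}\label{lem:ER}
For every sufficiently small $e>0$, all optimal graphons at points of $\OO$ sufficiently close to $(e,e^\ell)$ are hubs.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:cont}, such graphons $g_n$ converge to the constant $e$ as the constraints tend to $(e,e^\ell)$. For any multipliers of this constant we have $\theta>0$, and the maximizers of the worth are the constants $\zeta$ that maximize
\[
\Phi(\zeta)=H(\zeta)-\alpha\zeta+R(\zeta),\qquad R(\zeta)=\beta e^{\ell-\Delta}\sum_{u\in V}e^{\Delta-d_u}\zeta^{d_u}.
\]
One of them is $e$. If $\beta=0$ it is the only one and is nondegenerate, so let $\beta>0$.

The sign of $\Phi''$ is that of $\psi-1$, where $\psi=\zeta(1-\zeta)R''$. On $(0,\frac12)$ we have $\psi'>0$. On $[\frac14,1)$, the function $\ln\psi$ differs from $\ln(\zeta^{\Delta-1}(1-\zeta))$ by a constant and by a term that is $O(e)$ in $C^2$. For small $e$ it is therefore strictly concave. So $\psi$ has a single critical point, a maximum at some $\zeta_0\ge\frac12$.

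It follows that $\Phi$ has at most one maximizer besides $e$, and that this one exceeds $\zeta_0$. A degenerate maximizer would have $\psi=1$ and $\psi'=0$. It would thus be $\zeta_0$, and $\Phi$ would be strictly concave. This is impossible, since $e\ne\zeta_0$ is a maximizer.

By Lemma \ref{lem:persist}, along a subsequence $g_n$ is bipodal, with comparable columns tending to the constants $e$ and $z_*>\frac12$. The pode with the second column has size tending to $0$, so the value between the podes tends to $z_*$. Thus $g_n$ is eventually a hub.
\end{proof}

\section{Transition points}\label{sec:trans}

\begin{proof}[Proof of Theorem \ref{main1}]
Take $e_1$ from Lemma \ref{lem:top}. By Theorem \ref{thm:stable} there is an $e_0<e_1$ such that all optimal hubs in $\OO$ with $e<e_0$ are stable. By the same theorem and compactness, there is a $\delta>0$ such that all optimal hubs are stable on the connected open set
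\[
U=\{(e,t)\in\OO:e<e_0\}\cup\{(e,t)\in\OO:e_0/2<e<e_1,\ t>\tmax(e)-\delta\}.
\]

Let $F_1\subset U$ be the set of points at which some hub is optimal, and $F_2\subset U$ the set at which some other graphon is optimal. These sets cover $U$. Limits of optimal graphons are optimal, and a nonconstant limit of hubs is a hub, so $F_1$ is closed in $U$. By stability, $F_2$ is closed in $U$ as well. Put
\[
U_1=U\setminus F_2,\qquad U_2=U\setminus F_1,\qquad\Gamma=F_1\cap F_2 .
\]
Lemma \ref{lem:ER} shows that $U_1$ is nonempty. By Lemma \ref{lem:top}, $U_2$ contains all points of $U$ near $(e_1,\tmax(e_1))$.

Finally, for a continuous choice of optimal graphons along a path in $U$, the set of times at which the choice is a hub is both open and closed. So the path cannot join $U_1$ to $U_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The estimates follow \cite{LZ2}. Let $t=(1+\delta)e^3$ with $3\le\delta\le4$, and put $\Lambda=\ln(1/e)$ and
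\[
D(u)=u\ln\frac ue+(1-u)\ln\frac{1-u}{1-e}.
\]
At edge density $e$, maximizing $S$ means minimizing $\iint D(g)$. We can reach triangle density $t$ by planting a fully connected core of size $(\delta/3+o(1))e^2$, or a clique of size $(\delta^{1/3}+o(1))e$, in a constant background $e-O(e^2)$. So an optimal $g$ satisfies
\begin{equation}\label{cost}
\iint D(g)\le\big(\min(2\delta/3,\delta^{2/3})+o(1)\big)e^2\Lambda .
\end{equation}
We use two bounds, valid for small $e$:
\[
D(e+u)\ge\frac{u^2}{2(e+|u|)},\qquad D(e+u)\ge\Lambda u^2 .
\]
The first follows from $D''(x)\ge1/x$, and implies the second when $u<0$. For $u\ge0$ the second follows from Hoeffding's bound $D(e+u)\ge u^2(1-2e)^{-1}\ln\frac{1-e}e$ \cite{Ho}.

Put $f=g-e$, $d(x)=\int f(x,x')\,dx'$ and $A=\{x:d(x)>e^{1/3}\}$. Define $a$ and $b$ by
\[
ae^2=\iint_{A^c\times A^c}f^2,\qquad be^2=\int d^2 .
\]
The 2star density of $g$ is $(1+b)e^2$, and $\delta e^3=3be^3+\tau(f)$.

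The first bound and Jensen's inequality give $|A|=O(e^{5/3}\Lambda)$ and $\int_{A^c}d^2=o(e^2)$. With Cauchy--Schwarz and $\iint|f|\le2e$, it also gives $\iint|f|=O(e^{3/2}\Lambda^{1/2})$. So triangles meeting $A$ contribute $O(|A|\iint|f|)=o(e^3)$ to $\tau(f)$. The others contribute at most $a^{3/2}e^3$.

Moreover $\iint f^2\ge ae^2+2\int_Ad^2-|A|^2$. Using the second bound and (\ref{cost}), we get
\[
3b+a^{3/2}\ge\delta-o(1),\qquad a+2b\le\min(2\delta/3,\delta^{2/3})+o(1).
\]
By strict convexity of $a^{3/2}$, every limit point of $(\delta,b)$ as $e\to0$ has either $b=\delta/3$ and $\delta\le27/8$, or $b=0$ and $\delta\ge27/8$.

Fix a small $e$. Consider the set of $\delta\in[3,4]$ with an optimal graphon having $b\ge\frac12$, and the set with one having $b\le\frac12$. They are closed by Theorem \ref{thm:cont}, they cover $[3,4]$, and they contain $3$ and $4$ respectively. So they have a common point. There $\delta=27/8+o(1)$, and the two values of $b$ are $9/8+o(1)$ and $o(1)$.
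\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $t$ range over $[p^\ell,t_1]$, where $t_1=\tmax(e_1)<1$. The minimum in (\ref{CV}) is continuous in $t$, by compactness and by mixing with the constant $1$. So limits of minimizers are minimizers.

A minimizer $g$ has $\tau(g)=t$, since otherwise we could move it toward the constant $p$. It has $e(g)^\ell\le t$, by comparison with the constant $t^{1/\ell}$. It is optimal at $(e(g),t)$. It also satisfies $g\ge p$, by comparison with $\max(g,p)$. An extremal hub is $\{0,1\}$-valued, by Theorem \ref{thm:mult} and Lemma \ref{lem:limit}. So a minimizer that is a hub has its densities in $\OO$.

Call a minimizer \emph{simple} if it is a hub or a constant. Take any sequence of minimizers with $p\to0$ and $(e,t)\to(\bar e,\bar t)$. Then $\bar e<1$. If $\bar e>0$, then $\bar t=\tmax(\bar e)$, because $2I_p(g)=e(g)\ln(1/p)+O(1)$ uniformly in $g$. So along such a sequence hubs are in regime (I) or (II), and constants tend to $0$.

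Theorem \ref{thm:stable} and Lemma \ref{lem:ER} now show that, for small $p$, all minimizers sufficiently close to a simple one are simple. Lemma \ref{lem:top} shows that, for small $p$, no minimizer at $t=t_1$ is simple. At $t=p^\ell$ the only minimizer is the constant $p$.

The values of $t$ with a simple minimizer, and those with a minimizer that is not simple, thus form two nonempty closed sets covering $[p^\ell,t_1]$. At a common point there are two minimizers.
\end{proof}

\section*{Appendix}

It remains to prove the two foundational theorems. From Section \ref{sec:self} we use only Lemma \ref{lem:limit} and the remarks preceding it.

\begin{proof}[Proof of Theorem \ref{thm:mult}]
Given a column $a$, a set $A$ of positive measure and a small $\epsilon\ge0$, remove vertex mass $\epsilon$ uniformly from $A$ and add a new pode of size $\epsilon$ with column $a$. Finitely many such moves can be made at once, with value $0$ between new vertices. The resulting $(S,e,\tau)$ is a polynomial in the sizes of the moves. Its derivative at $0$ along one move is
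\[
G(a)-\frac1{|A|}\int_AG(g_x)\,dx,\qquad G(a)=\Big(\int H(a),\ 2\int a,\ T(a)\Big).
\]
Let $\mathcal K\subset\mathbb R^3$ be the convex cone generated by these vectors.

On constant columns $a=\zeta$, the function $T$ is a polynomial of degree at least $2$, because $\tau(g)>0$. So no nontrivial linear combination of the components of $G$ is constant, and $\mathcal K$ has nonempty interior.

An interior vector $\xi$ is, if nonzero, a positive combination of three linearly independent vectors of $\mathcal K$. By the inverse function theorem, we can then change $(S,e,\tau)$ by exactly $\epsilon\xi$ for all small $\epsilon>0$. So in case (1) the interior of $\mathcal K$ misses the cone $\{(r,0,r'):r,r'>0\}$. In case (2) it misses $\{(r,0,r'):r'>0\}$.

Choose a nonzero functional $(\theta,-\alpha/2,\beta)$ that is nonpositive on $\mathcal K$ and nonnegative on the cone that is missed. Then $\theta,\beta\ge0$, and $\theta=0$ in case (2). For all $a$ and $A$ we have $\Phi(a)\le|A|^{-1}\int_A\Phi(g_x)\,dx$. So almost every $g_x$ maximizes $\Phi$.
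\end{proof}

The same proof applies to $\tau+\epsilon\tau_2$, where $\tau_2$ is the 2star density and $\epsilon>0$. This change adds the constant $2\epsilon$ to $T''$.

\begin{proof}[Proof of Theorem \ref{thm:cont}]
Upper semicontinuity follows from compactness. For lower semicontinuity at $(e,t)$ it suffices to find, for each $\sigma<B(e,t)$, a graphon $g'$ with
\begin{equation}\label{slack}
e(g')=e,\qquad S(g')\ge\sigma,\qquad\tau(g')>t .
\end{equation}
Indeed, mixing $g'$ with $0$ or $1$ and using (\ref{mix}) then gives $B\ge\sigma-o(1)$ near $(e,t)$.

If $t=e^\ell$, take $g'(x,x')=e\,\xi(x)\xi(x')$, where $\xi$ is nonconstant, has mean $1$ and is uniformly close to $1$. Then $\tau(g')=e^\ell\prod_u\int\xi^{d_u}>e^\ell$.

Now let $(e,t)\in\OO$, and suppose that (\ref{slack}) has no solution. Let $g_\epsilon$ maximize $\tau+\epsilon\tau_2$ on the compact set of graphons with edge density $e$ and $S\ge B(e,t)$. It has multipliers for this functional. If $\beta=0$, it is constant. If $\beta>0$, its columns are comparable, since $T''\ge2\epsilon$. In either case we may take $g_\epsilon$ to be monotone.

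Monotone graphons form a compact subset of $L^1$. So as $\epsilon\to0$ we obtain a monotone limit $g$ with $e(g)=e$, $S(g)\ge B(e,t)>\sigma$ and $\tau(g)\ge t$. Since (\ref{slack}) has no solution, Theorem \ref{thm:mult} gives multipliers for $g$ with $\theta=0$. By Lemma \ref{lem:limit}, $S(g)=0$. This contradicts $B(e,t)>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGLZ} B.~B. Bhattacharya, S. Ganguly, E. Lubetzky and Y. Zhao, Upper tails and independence polynomials in random graphs, Adv. Math. 319 (2017).

\bibitem{CV} S. Chatterjee and S.~R.~S. Varadhan, The large deviation principle for the Erd\H{o}s-R\'enyi random graph, European J. Combin. 32 (2011).

\bibitem{DS} A.~N. Day and A. Sarkar, On a conjecture of Nagy on extremal densities, SIAM J. Discrete Math. 35 (2021).

\bibitem{HMS} M. Harel, F. Mousset and W. Samotij, Upper tails via high moments and entropic stability, Duke Math. J. 171 (2022).

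\bibitem{Ho} W. Hoeffding, Probability inequalities for sums of bounded random variables, J. Amer. Statist. Assoc. 58 (1963).

\bibitem{KRRS1} R. Kenyon, C. Radin, K. Ren and L. Sadun, Multipodal structure and phase transitions in large constrained graphs, J. Stat. Phys. 168 (2017).

\bibitem{KRRS2} R. Kenyon, C. Radin, K. Ren and L. Sadun, Bipodal structure in oversaturated random graphs, Int. Math. Res. Not. (2018).

\bibitem{KRRS3} R. Kenyon, C. Radin, K. Ren and L. Sadun, The phases of large networks with edge and triangle constraints, J. Phys. A 50 (2017).

\bibitem{LIKNY} S. Lim, S. Im, T. Kim, K. Nam and H. Yang, Bipodal optimizers in the upper-tail variational problem for regular subgraph densities, arXiv:2609.15222.

\bibitem{Lov} L. Lov\'asz, \emph{Large Networks and Graph Limits}, Amer. Math. Soc., 2012.

\bibitem{LZ1} E. Lubetzky and Y. Zhao, On replica symmetry of large deviations in random graphs, Random Structures Algorithms 47 (2015).

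\bibitem{LZ2} E. Lubetzky and Y. Zhao, On the variational problem for upper tails in sparse random graphs, Random Structures Algorithms 50 (2017).

\bibitem{MM} J.~W. Moon and L. Moser, On a problem of Tur\'an, Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. 7 (1962).

\bibitem{NRS} J. Neeman, C. Radin and L. Sadun, Existence of a symmetric bipodal phase in the edge-triangle model, J. Phys. A 57 (2024).

\bibitem{RRS} C. Radin, K. Ren and L. Sadun, The asymptotics of large constrained graphs, J. Phys. A 47 (2014).

\bibitem{RS1} C. Radin and L. Sadun, Optimal graphons in the edge-2star model, Ann. Inst. H. Poincar\'e D 13 (2026); arXiv:2305.00333.

\bibitem{RS2} C. Radin and L. Sadun, Emergence in graphs with near-extreme constraints, arXiv:2411.14556.

\end{thebibliography}

\end{document}
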